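\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathds{1}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cE}{\mathcal{E}}

\title[The Lieb-Thirring inequality for extended anyons]{A short proof of the Lieb-Thirring inequality for extended anyons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
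We give a short proof of the Lieb-Thirring inequality of Girardot and Rougerie for planar fermions carrying magnetic flux tubes. The constant is uniform in the radius of the tubes and linear in the distance of the statistics parameter from its bosonic value. The idea is to exchange two particles along a tripod. Such a path encloses no area, so the other particles do not affect the exchange phase. A single two-body estimate then gives local exclusion at every length scale and for every particle number.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

A Lieb-Thirring inequality expresses the Pauli principle as a lower bound on the kinetic energy in terms of the density. Girardot and Rougerie~\cite{GirRou} proved such a bound for extended anyons, that is, for fermions in the plane which each carry a magnetic flux spread over a disc of radius $R$. We give a new proof of their theorem, for the same range of parameters and with the same dependence on them. The simplification comes from two sides:
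\begin{enumerate}
\item The local exclusion principle is proved by one argument, whatever the ratio of $R$ to the size of the region considered.
\item This argument involves only two particles. The others enter as an external magnetic field, which cancels identically from the computation.
\end{enumerate}
We use no earlier result on anyons. The only outside inputs are the Besicovitch covering lemma and the Sobolev, Poincar\'e and diamagnetic inequalities. We begin with some background and with the definition of the model.

\subsection{Anyons}

In two dimensions, the exchange of two identical particles may multiply the wave function by a phase other than $\pm1$, see~\cite{LeiMyr,GolMenSha,Wilczek}. In the magnetic gauge picture one keeps an antisymmetric wave function and produces this phase by attaching a flux $2\pi\alpha$ to each particle. For point fluxes (ideal anyons) the momentum of particle $j$ is
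\begin{equation}\label{eq:ideal}
-\im\nabla_{\bx_j}+\alpha\sum_{k\neq j}\frac{(\bx_j-\bx_k)^\perp}{|\bx_j-\bx_k|^2},\qquad (x,y)^\perp:=(-y,x).
\end{equation}
The values $\alpha=0,2$ then describe fermions and $\alpha=1$ describes bosons. Throughout the paper
$$\alpha\in[0,2],\qquad \beta:=|\alpha-1|\in[0,1].$$

\subsection{Lieb-Thirring inequalities for ideal anyons}

The one-body density of a normalized $\Psi\in L^2_{\rm asym}(\R^{2N})$ is
$$\rho_\Psi(\bx):=\sum_{j=1}^N\int_{\R^{2(N-1)}}|\Psi(\bx_1,\dots,\bx_j=\bx,\dots,\bx_N)|^2\prod_{k\neq j}\mathrm{d}\bx_k .$$
Lieb and Thirring~\cite{LieThi} showed that the kinetic energy of fermions is at least $C\int\rho_\Psi^2$, with $C>0$ independent of $N$. Lundholm and Solovej~\cite{LunSol} extended this to ideal anyons when $\beta$ is a fraction with odd numerator. They introduced the method, inspired by Dyson and Lenard~\cite{DysLen}, of combining local forms of the exclusion and uncertainty principles. Larson and Lundholm~\cite{LarLun} improved the constant and proved exclusion bounds for extended anyons. Lundholm and Seiringer~\cite{LunSei} then removed the arithmetic condition for ideal anyons and obtained the lower bound $C\beta\int\rho_\Psi^2$ for all $\beta$.

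\subsection{Model for extended anyons}

For $R>0$ let
$$\ba_R(\bx):=\frac{\bx^\perp}{\max\{|\bx|,R\}^2}.$$
This vector field is odd, bounded and continuous. Its curl is a flux $2\pi$ spread uniformly over the disc $B(0,R)$. The momenta of $N$ extended anyons and their kinetic energy are
\begin{equation}\label{eq:energy}
D_j:=-\im\nabla_{\bx_j}+\alpha\sum_{k\neq j}\ba_R(\bx_j-\bx_k),\qquad
\cE^R_\alpha[\Psi]:=\sum_{j=1}^N\int_{\R^{2N}}|D_j\Psi|^2 .
\end{equation}
Since $\ba_R$ is bounded, the form $\cE^R_\alpha$ is finite and continuous on $H^1(\R^{2N})$. It equals $+\infty$ on the rest of $L^2(\R^{2N})$.

\subsection{Main theorem}

The following is~\cite[Theorem~1.2]{GirRou}.

\begin{theorem}[\textbf{Lieb-Thirring inequality for extended anyons}]\label{thm:main}\mbox{}\\
There is a universal constant $C^{\rm EA}>0$ such that
$$\cE^R_\alpha[\Psi]\geq C^{\rm EA}\,|\alpha-1|\int_{\R^2}\rho_\Psi(\bx)^2\dd\bx$$
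for all $R>0$, $\alpha\in[0,2]$, $N\geq1$ and all normalized $\Psi\in L^2_{\rm asym}(\R^{2N})$.
\end{theorem}

The proof also allows an arbitrary external magnetic field, and it gives a Hardy inequality for ideal anyons. See Remarks~\ref{rem:field} and~\ref{rem:hardy}.

\subsection{Strategy of proof}

As in~\cite{GirRou}, we follow Nam~\cite{Nam} and use the Besicovitch lemma to reduce the theorem to a local exclusion principle. This step is short and standard. The difficulty lies in the local exclusion principle itself.

In~\cite{LunSol,LarLun}, two particles are exchanged by a half-turn about their midpoint. The resulting phase includes the flux of the other particles through the disc they encircle, and this flux may cancel the statistical phase. The remedy of~\cite{LunSei} is to isolate a pair in a small box, to bound the $n$-particle energy by the two-particle one, and to iterate over scales. For $R>0$ the flux of the exterior particles leaks into the box. The proof in~\cite{GirRou} therefore treats three sizes of boxes separately. It uses a boundary layer estimate, two exclusion bounds from~\cite{LarLun}, a perturbative argument near $\alpha=0$, and an eigenvalue count for magnetic Neumann Laplacians.

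We change the exchange path instead. The proof has three steps.
\begin{enumerate}
\item \textbf{Exchange along a tripod.} Two particles can trade places on three segments with a common endpoint, by using the third segment as a siding. Each segment is travelled once in each direction, so any external vector potential drops out of the phase. This gives a Hardy inequality for the pair, with constant of order $\beta^2$.
\item \textbf{A one-dimensional estimate.} Using this inequality over a range of scales of logarithmic length $3/\beta$ bounds the energy of two particles in a disc $B$ from below by a multiple of $\beta/|B|$.
\item \textbf{A sum over pairs.} The bound holds in any external field, and hence for every pair of particles in $B$, wherever the others are.
\end{enumerate}

\begin{remark}[Origin of the ideas]\mbox{}\\
The exchange on a tripod is well known in discrete settings. Levin and Wen~\cite{LevWen} use it to read off the statistics of lattice particles from their hopping operators. In the theory of quantum statistics on graphs it is the Y-exchange of Harrison, Keating, Robbins and Sawicki~\cite{HarKeaRob,HarKeaRobSaw}. We have not found it used for energy bounds in the continuum, and this use is our contribution. Summing a relative Hardy inequality over pairs goes back, for anyons, to~\cite{LunSol}. That the radial kinetic energy improves a quadratic dependence on the statistics parameter to a linear one was found in~\cite{LarLun}, by means of Bessel functions. \hfill$\diamond$
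\end{remark}

Section~\ref{sec:reduction} contains the known reduction and Section~\ref{sec:local} the new estimates. The chain of implications is
\begin{equation}\label{eq:chain}
\mbox{Proposition~\ref{pro:pair}}\Rightarrow\mbox{Theorem~\ref{thm:LE}}\Rightarrow\mbox{Theorem~\ref{thm:localLT}}\Rightarrow\mbox{Theorem~\ref{thm:main}}.
\end{equation}
The letter $C$ denotes positive universal constants. We assume $\beta>0$, since otherwise there is nothing to prove.

\section{Reduction to local estimates}\label{sec:reduction}

It suffices to prove Theorem~\ref{thm:main} for $\Psi\in C_c^\infty(\R^{2N})$. Indeed, the antisymmetric functions of this class are dense in $H^1\cap L^2_{\rm asym}$. Along an approximating sequence the energies converge and the densities converge in $L^1$, so Fatou's lemma applies to a subsequence. From now on $\Psi$ is smooth, compactly supported, antisymmetric and normalized, and $\rho:=\rho_\Psi$.

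\subsection{Reduction to a local Lieb-Thirring inequality}

The kinetic energy in a disc $B\subset\R^2$ is
$$\cE_B[\Psi]:=\sum_{j=1}^N\int_{\R^{2N}}\1_B(\bx_j)\,|D_j\Psi|^2 .$$

\begin{theorem}[\textbf{Lieb-Thirring inequality on a disc}]\label{thm:localLT}\mbox{}\\
If $B$ is a disc with $\int_B\rho=3/2$, then $\beta\int_B\rho^2\leq C\,\cE_B[\Psi]$.
\end{theorem}

We combine these bounds by means of the following classical result~\cite[Theorem~2.7]{Mattila}.

\begin{lemma}[\textbf{Besicovitch covering lemma}]\label{lem:bes}\mbox{}\\
There is a universal constant $b$ with the following property. If each point of a bounded set $E\subset\R^2$ is the center of a disc from a family $\mathcal F$ of closed discs, then some at most countable subfamily $\mathcal G\subset\mathcal F$ satisfies $\1_E\leq\sum_{B\in\mathcal G}\1_B\leq b$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}, last implication in~\eqref{eq:chain}]
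If $N=1$, let $B$ increase to the whole plane in Lemma~\ref{lem:LU} below and use $\beta\leq1$. If $N\geq2$, then $\int_{\R^2}\rho>3/2$, so every point of the bounded set $E=\operatorname{supp}\rho$ is the center of a disc $B$ with $\int_B\rho=3/2$. With $\mathcal G$ as in Lemma~\ref{lem:bes}, Theorem~\ref{thm:localLT} gives
\[
\beta\int_{\R^2}\rho^2\leq\sum_{B\in\mathcal G}\beta\int_B\rho^2\leq C\sum_{B\in\mathcal G}\cE_B[\Psi]\leq Cb\,\cE^R_\alpha[\Psi].\qedhere
\]
\end{proof}

\subsection{Reduction to a local exclusion principle}

The statistics enters only through the next result, which is proved in Section~\ref{sec:local}.

\begin{theorem}[\textbf{Local exclusion principle}]\label{thm:LE}\mbox{}\\
There is a universal constant $C^{\rm LE}>0$ such that, for every disc $B$,
$$\cE_B[\Psi]\geq C^{\rm LE}\frac{\beta}{|B|}\left(\int_B\rho-1\right).$$
\end{theorem}

Its companion is a standard consequence of the Sobolev inequality.

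\begin{lemma}[\textbf{Local uncertainty}]\label{lem:LU}\mbox{}\\
For every disc $B$, with $M:=\int_B\rho$,
$$\int_B\rho^2\leq C\left(M\,\cE_B[\Psi]+\frac{M^2}{|B|}\right).$$
\end{lemma}

\begin{proof}
The vector potentials are real, so $\nabla_{\bx_j}|\Psi|^2=2\,\mathrm{Re}\,(\overline\Psi\,\im D_j\Psi)$. The Cauchy-Schwarz inequality then gives $\int_B|\nabla\rho|\leq2(M\cE_B[\Psi])^{1/2}$. Insert this in the Sobolev inequality on a disc,
\[
\|\rho\|_{L^2(B)}\leq C\left(\|\nabla\rho\|_{L^1(B)}+|B|^{-1/2}\|\rho\|_{L^1(B)}\right).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:localLT}, second implication in~\eqref{eq:chain}]
For $M=3/2$, Theorem~\ref{thm:LE} reads $\beta/|B|\leq2\,\cE_B[\Psi]/C^{\rm LE}$. Multiply the bound of Lemma~\ref{lem:LU} by $\beta$ and use this together with $\beta\leq1$.
\end{proof}

\section{Local exclusion principle for extended anyons}\label{sec:local}

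We first consider two particles in an external field. Let $\bA:\R^2\to\R^2$ be any continuous vector field and let $\psi\in C^1(\R^4)$ satisfy $\psi(\bx_2,\bx_1)=-\psi(\bx_1,\bx_2)$. Set
\begin{align*}
D_1^{\bA}&:=-\im\nabla_{\bx_1}+\bA(\bx_1)+\alpha\,\ba_R(\bx_1-\bx_2),\\
D_2^{\bA}&:=-\im\nabla_{\bx_2}+\bA(\bx_2)+\alpha\,\ba_R(\bx_2-\bx_1),
\end{align*}
and denote the energy density by
$$e(\bx_1,\bx_2):=|D_1^{\bA}\psi(\bx_1,\bx_2)|^2+|D_2^{\bA}\psi(\bx_1,\bx_2)|^2 .$$
The function $e$ is symmetric, because $D_2^{\bA}\psi(\bx_1,\bx_2)=-D_1^{\bA}\psi(\bx_2,\bx_1)$.

\begin{proposition}[\textbf{Exclusion for two particles in any external field}]\label{pro:pair}\mbox{}\\
There is a constant $c>0$, independent of $\bA$, $R$, $\alpha$ and $\psi$, such that for every disc $B$
$$\int_{B\times B}e\geq\frac{c\,\beta}{|B|}\int_{B\times B}|\psi|^2 .$$
\end{proposition}

\subsection{Exchange along a tripod}

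We identify $\R^2$ with $\mathbb C$ and write $\omega:=\mathrm e^{2\pi\im/3}$. The tripod with center $\bo$ and tips $\bp_k:=\bo+\omega^k\bz$, $k=0,1,2$, is the union of the three legs $[\bo,\bp_k]$. We call a leg length $|\bz|$ admissible if it belongs to
$$J:=(0,R/3]\cup[R,\infty).$$

\begin{lemma}[\textbf{Tripod inequality}]\label{lem:tripod}\mbox{}\\
For all $\bo,\bz\in\R^2$ with $|\bz|\in J$,
\begin{equation}\label{eq:tripod}
\frac{\beta^2}{|\bz|^2}\,|\psi(\bo+\bz,\bo+\omega\bz)|^2\leq6\sum_{\substack{k,l=0\\k\neq l}}^2\int_0^1e(\bo+t\omega^k\bz,\,\bo+\omega^l\bz)\dd t .
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma(s)=(\bx_1(s),\bx_2(s))$, $0\leq s\leq6|\bz|$, run at unit speed along the six straight steps
$$(\bp_0,\bp_1)\to(\bp_0,\bo)\to(\bp_0,\bp_2)\to(\bo,\bp_2)\to(\bp_1,\bp_2)\to(\bp_1,\bo)\to(\bp_1,\bp_0).$$
In each step one particle moves along a leg $[\bo,\bp_k]$ while the other rests at a tip $\bp_l$, and each ordered pair $k\neq l$ occurs exactly once. Put $\by:=\bx_1-\bx_2$ and
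$$\phi(s):=\int_0^s\Big(\bA(\bx_1)\cdot\dot\bx_1+\bA(\bx_2)\cdot\dot\bx_2+\alpha\,\ba_R(\by)\cdot\dot\by\Big).$$
Since $\ba_R$ is odd,
\begin{equation}\label{eq:transport}
\left|\frac{\mathrm d}{\mathrm ds}\left(\mathrm e^{\im\phi}\,\psi(\gamma)\right)\right|=\left|\dot\bx_1\cdot D_1^{\bA}\psi+\dot\bx_2\cdot D_2^{\bA}\psi\right|\leq e(\gamma)^{1/2}.
\end{equation}
Each leg is travelled once towards $\bo$ and once away from $\bo$, and both particles feel the same $\bA$. The terms containing $\bA$ therefore cancel in the total phase, which is
$$\phi(6|\bz|)=\alpha\Theta,\qquad\Theta:=\int_\gamma\ba_R(\by)\cdot\mathrm d\by=\int_\gamma\min\left\{1,\frac{|\by|^2}{R^2}\right\}\mathrm d\arg\by .$$
Integrate~\eqref{eq:transport} and use $\psi(\bp_1,\bp_0)=-\psi(\bp_0,\bp_1)$. By the Cauchy-Schwarz inequality and the symmetry of $e$,
\begin{equation}\label{eq:holonomy}
|1+\mathrm e^{\im\alpha\Theta}|^2\,|\psi(\bp_0,\bp_1)|^2\leq6|\bz|^2\sum_{k\neq l}\int_0^1e(\bo+t\omega^k\bz,\,\bo+\omega^l\bz)\dd t .
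\end{equation}

It remains to check that $|1+\mathrm e^{\im\alpha\Theta}|=2|\cos(\alpha\Theta/2)|\geq\beta$. Along $\gamma$, the quotient $\by/\bz$ follows the polygonal line with vertices
$$\sqrt3\,\mathrm e^{-\im\pi/6},\quad1,\quad\sqrt3\,\mathrm e^{\im\pi/6},\quad\mathrm e^{\im\pi/3},\quad\sqrt3\,\mathrm e^{\im\pi/2},\quad\mathrm e^{2\im\pi/3},\quad\sqrt3\,\mathrm e^{5\im\pi/6}.$$
Hence $\arg\by$ increases monotonically, by $\pi$ in total. Moreover $|\bz|^2\leq|\by|^2\leq3|\bz|^2$, because
\begin{equation}\label{eq:modulus}
|\omega^l-t\omega^k|^2=1+t+t^2\in[1,3]\qquad(k\neq l,\ 0\leq t\leq1).
\end{equation}
If $|\bz|\geq R$, then $\Theta=\pi$ and $2|\cos(\alpha\Theta/2)|=2\sin(\pi\beta/2)\geq2\beta$. If $|\bz|\leq R/3$, then $0\leq\Theta\leq\pi/3$, and $\alpha\leq2$ gives $2\cos(\alpha\Theta/2)\geq1\geq\beta$.
\end{proof}

\subsection{Two particles in a disc}

The next lemma turns the factor $\beta^2$ in~\eqref{eq:tripod} into $\beta$. It also bridges the gap $(R/3,R)$, whose logarithmic length does not depend on $R$.

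\begin{lemma}[\textbf{Radial estimate}]\label{lem:radial}\mbox{}\\
For every Lipschitz function $f:[0,1]\to\R$ and every $r\in(0,1]$,
$$\beta f(r)^2\leq8I,\qquad\mbox{where}\quad I:=\int_0^1\left(f'(s)^2+\1_J(s)\frac{\beta^2}{s^2}f(s)^2\right)s\dd s .$$
\end{lemma}

\begin{proof}
With respect to $\mathrm ds/s$, the set $J\cap(r\mathrm e^{-3/\beta},r)$ has measure at least $3/\beta-\log3\geq1/\beta$. It therefore contains a point $r_0$ with $\beta f(r_0)^2\leq I$. By the Cauchy-Schwarz inequality,
$$|f(r)-f(r_0)|^2\leq\log(r/r_0)\int_{r_0}^rf'(s)^2s\dd s\leq3I/\beta .$$
Thus $\beta f(r)^2\leq2I+6I$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:pair}]
Translations and dilations only change $R$ and $\bA$, so we may take $B=B(0,2)$. Let $U:=B(0,1)$ and
$$T:=\int_{B\times B}e,\qquad v(\bo,\bz):=|\psi(\bo+\bz,\bo+\omega\bz)| .$$
For $k\neq l$ and $0\leq t\leq1$, the linear map $(\bo,\bz)\mapsto(\bo+t\omega^k\bz,\bo+\omega^l\bz)$ sends $U\times U$ into $B\times B$. Its Jacobian is $|\omega^l-t\omega^k|^2$, which is at least $1$ by~\eqref{eq:modulus}. Integrating~\eqref{eq:tripod} therefore gives
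\begin{equation}\label{eq:hardy}
\int_{U\times U}\1_J(|\bz|)\frac{\beta^2}{|\bz|^2}\,v^2\dd\bo\dd\bz\leq36\,T .
\end{equation}
The diamagnetic inequality~\cite[Theorem~7.21]{LieLos} states that $|\nabla|\psi||^2\leq e$ almost everywhere. Hence $|\nabla_{\bz}v|^2\leq2e(\bo+\bz,\bo+\omega\bz)$. The map $(\bo,\bz)\mapsto(\bo+\bz,\bo+\omega\bz)$ has Jacobian $3$, so
\begin{equation}\label{eq:grad}
\int_{U\times U}|\nabla_{\bz}v|^2\dd\bo\dd\bz\leq T .
\end{equation}
Let $\Omega\subset B\times B$ be the image of $U\times U$ under this map. Apply Lemma~\ref{lem:radial} to $f(r)=v(\bo,r\mathrm e^{\im\theta})$ and integrate with respect to $r\dd r\dd\theta\dd\bo$. Together with~\eqref{eq:hardy} and~\eqref{eq:grad} this yields
$$\beta\int_\Omega|\psi|^2=3\beta\int_{U\times U}v^2\dd\bo\dd\bz\leq3\cdot4\cdot37\,T .$$
Finally, $\Omega$ is a fixed subset of positive measure of the bounded convex set $B\times B$. The Poincar\'e inequality~\cite[Theorem~8.11]{LieLos}, with the mean taken over $\Omega$, gives
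\[
\int_{B\times B}|\psi|^2\leq C\left(\int_{B\times B}\big|\nabla|\psi|\big|^2+\int_\Omega|\psi|^2\right)\leq\frac{C}{\beta}\,T .\qedhere
\]
\end{proof}

\subsection{Conclusion of proofs}

\begin{proof}[Proof of Theorem~\ref{thm:LE}, first implication in~\eqref{eq:chain}]
For $S\subset\{1,\dots,N\}$, let $\Lambda_S\subset\R^{2N}$ be the set of configurations in which $\bx_j\in B$ exactly when $j\in S$. With $p_S:=\int_{\Lambda_S}|\Psi|^2$ we have
$$\sum_Sp_S=1,\qquad\sum_S|S|\,p_S=\int_B\rho,\qquad\cE_B[\Psi]=\sum_S\sum_{j\in S}\int_{\Lambda_S}|D_j\Psi|^2 .$$
Let $j\neq k$ belong to $S$, and freeze all variables except $\bx_j$ and $\bx_k$. The corresponding slice of $\Lambda_S$ is $B\times B$ or empty, and $\Psi$ is antisymmetric in $(\bx_j,\bx_k)$. The operators $D_j,D_k$ act as $D_1^{\bA},D_2^{\bA}$ with
$$\bA(\bx)=\alpha\sum_{l\neq j,k}\ba_R(\bx-\bx_l).$$
Proposition~\ref{pro:pair}, integrated over the frozen variables, gives
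$$\int_{\Lambda_S}\left(|D_j\Psi|^2+|D_k\Psi|^2\right)\geq\frac{c\,\beta}{|B|}\,p_S .$$
If $|S|\geq2$, we sum this over the $|S|(|S|-1)/2$ pairs in $S$ and divide by $|S|-1$, the number of pairs containing a given index. Summing then over $S$, we conclude that
\[
\cE_B[\Psi]\geq\frac{c\,\beta}{2|B|}\sum_{|S|\geq2}|S|\,p_S\geq\frac{c\,\beta}{2|B|}\left(\int_B\rho-1\right).\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. We end with two by-products.

\begin{remark}[External fields]\label{rem:field}\mbox{}\\
Add to each $D_j$ a term $\bA_{\rm ext}(\bx_j)$, with $\bA_{\rm ext}:\R^2\to\R^2$ continuous. Lemma~\ref{lem:LU} is unaffected, and in the last proof one adds $\bA_{\rm ext}$ to $\bA$. Theorem~\ref{thm:main} therefore holds with the same constant for $\Psi\in C_c^\infty$, and hence for the closure of the quadratic form. \hfill$\diamond$
\end{remark}

\begin{remark}[Ideal anyons]\label{rem:hardy}\mbox{}\\
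Let $\cE^0_\alpha$ be the energy built from~\eqref{eq:ideal}, and let $\Psi\in C_c^\infty$ be antisymmetric and supported away from the diagonals $\bx_j=\bx_k$. Such functions are a form core for the Friedrichs extension, and $\cE_\alpha^R[\Psi]=\cE_\alpha^0[\Psi]$ for small $R$. Thus Theorem~\ref{thm:main} contains the Lieb-Thirring inequality of~\cite{LunSei}.

For small $R$ we also have $\Theta=\pi$ in~\eqref{eq:holonomy} whenever $\psi(\bp_0,\bp_1)\neq0$, where $\psi$ is $\Psi$ with all but two variables frozen. Divide~\eqref{eq:holonomy} by $|\bz|^2$, integrate over $(\bo,\bz)\in\R^4$ and the frozen variables, and sum over pairs. For $N\geq2$ the result is
$$\cE^0_\alpha[\Psi]\geq\frac{\sin^2(\pi\beta/2)}{9(N-1)}\sum_{j<k}\int_{\R^{2N}}\frac{|\Psi|^2}{|\bx_j-\bx_k|^2}.$$
A constant of order $N^{-1}$ was obtained in~\cite[Theorem~4]{LunSol} for odd-numerator fractions $\beta$, and one of order $N^{-2}$ in~\cite[Theorem~2.4]{RouYan} for all $\beta>0$. \hfill$\diamond$
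\end{remark}

\begin{thebibliography}{99}

\bibitem{DysLen} F.~J. Dyson and A.~Lenard, \emph{Stability of matter. I}, J. Math. Phys. 8 (1967), 423--434.

\bibitem{GirRou} T.~Girardot and N.~Rougerie, \emph{A Lieb-Thirring inequality for extended anyons}, Lett. Math. Phys. 113 (2023), arXiv:2209.02543.

\bibitem{GolMenSha} G.~A. Goldin, R.~Menikoff and D.~H. Sharp, \emph{Representations of a local current algebra in nonsimply connected space and the Aharonov-Bohm effect}, J. Math. Phys. 22 (1981), 1664--1668.

\bibitem{HarKeaRob} J.~M. Harrison, J.~P. Keating and J.~M. Robbins, \emph{Quantum statistics on graphs}, Proc. R. Soc. A 467 (2011), 212--233, arXiv:1101.1535.

\bibitem{HarKeaRobSaw} J.~M. Harrison, J.~P. Keating, J.~M. Robbins and A.~Sawicki, \emph{$n$-particle quantum statistics on graphs}, Comm. Math. Phys. 330 (2014), 1293--1326, arXiv:1304.5781.

\bibitem{LarLun} S.~Larson and D.~Lundholm, \emph{Exclusion bounds for extended anyons}, Arch. Ration. Mech. Anal. 227 (2018), 309--365, arXiv:1608.04684.

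\bibitem{LeiMyr} J.~M. Leinaas and J.~Myrheim, \emph{On the theory of identical particles}, Nuovo Cimento B 37 (1977), 1--23.

\bibitem{LevWen} M.~Levin and X.-G. Wen, \emph{Fermions, strings, and gauge fields in lattice spin models}, Phys. Rev. B 67 (2003), 245316, arXiv:cond-mat/0302460.

\bibitem{LieLos} E.~H. Lieb and M.~Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{LieThi} E.~H. Lieb and W.~E. Thirring, \emph{Bound for the kinetic energy of fermions which proves the stability of matter}, Phys. Rev. Lett. 35 (1975), 687--689.

\bibitem{LunSei} D.~Lundholm and R.~Seiringer, \emph{Fermionic behavior of ideal anyons}, Lett. Math. Phys. 108 (2018), 2523--2541, arXiv:1712.06218.

\bibitem{LunSol} D.~Lundholm and J.~P. Solovej, \emph{Hardy and Lieb-Thirring inequalities for anyons}, Comm. Math. Phys. 322 (2013), 883--908, arXiv:1108.5129.

\bibitem{Mattila} P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

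\bibitem{Nam} P.~T. Nam, \emph{A proof of the Lieb-Thirring inequality via the Besicovitch covering lemma}, arXiv:2206.15368.

\bibitem{RouYan} N.~Rougerie and Q.~Yang, \emph{Dimensional reduction for a system of 2D anyons}, arXiv:2305.06670.

\bibitem{Wilczek} F.~Wilczek, \emph{Quantum mechanics of fractional-spin particles}, Phys. Rev. Lett. 49 (1982), 957--959.

\end{thebibliography}

\end{document}
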